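\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{remk}[equation]{Remark}

\newcommand{\vocab}[1]{\textbf{#1}}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbn}{\mathbb N}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbt}{\mathbb T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
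\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Matrix Bochner Problem for Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to rational congruence, the weight matrices of any size on the alcove of any root system which admit a symmetric hypergeometric matrix differential operator.
The bounded ones are direct sums of Heckman--Opdam weights multiplied by polynomial matrices from a finite list.
When unbounded weights and reflexive modules of polynomials are allowed, the solutions come exactly from those unitary representations of the affine braid group which have finite moments and are assembled, by tensor product and induction, from representations of affine Weyl groups and affine Hecke algebras.
We also show that the operator is always of Calogero--Sutherland type, coupled to a constant connection which need not be flat.
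\end{abstract}
\maketitle

\section{Introduction}
Tirao's matrix hypergeometric operator \cite{tirao}, written so as to act on column vectors, is
\begin{equation}\label{rank one}
\fD=(1-x^2)\partial_x^2+(A_{11}x+A_{10})\partial_x+A_0,
\end{equation}
where $A_{11},A_{10},A_0$ are constant $N\times N$ matrices.
When $\fD$ is symmetric for a weight matrix $W(x)$, its polynomial eigenfunctions are matrix versions of the Jacobi polynomials.
The classification of the real $2\times2$ pairs $(W,\fD)$ is the subject of \cite{casper}.
Much of the interest in such pairs comes from spherical functions on Gelfand pairs of rank one, and the substitution $x=\cos\theta$ shows that \eqref{rank one} belongs to the root system $A_1$.
In rank $d$, spherical functions lead instead to operators
\begin{equation}\label{operator}
\fD=\sum_{i,j=1}^d g_{ij}(x)\partial_{x_i}\partial_{x_j}+\sum_{i=1}^dA_i(x)\partial_{x_i}+A_0(x),
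\end{equation}
whose scalar leading term is that of the Euclidean Laplacian, written in the basic trigonometric invariants of a root system.

In this paper we classify the weight matrices for which an operator \eqref{operator} is symmetric, for every root system and every $N$.
Our concern is the case $d\geq2$, where to our knowledge only examples were available.
We do not assume that $\fD$ comes from a group, or that it commutes with any other differential operator.

Our main tool is monodromy.
The commutators $[\fD,x_i]$ define a connection for which the weight is parallel.
In one variable this is the noncommutative Pearson equation, whose monodromy is discussed in \cite[Section 4]{casper}.
In several variables the connection can have curvature, so at first there is no monodromy to speak of.
We prove that the curvature and its derivatives generate a finite-dimensional algebra, and we use this algebra to correct the connection to a flat one.
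The boundary conditions then force the monodromy to be unitary and to satisfy a single relation, \eqref{hecke condition} below, which can be solved.
Conversely, from a solution with finite moments we rebuild a weight and a symmetric operator.

\subsection{The classification}
Fix a reduced root system spanning a Euclidean space $\fa$ with orthonormal coordinates $\theta_1,\dots,\theta_d$.
Let $X$ be its weight lattice, $\varpi_1,\dots,\varpi_d$ the fundamental weights, and $\cW_0$ the Weyl group.
The \vocab{mirrors} are the hyperplanes $\langle\alpha,\theta\rangle=2\pi n$, for $\alpha$ a root and $n\in\bbz$, as well as their complexifications.
We write $s_H$ for the signed distance to a mirror $H$ and $\sigma_H$ for the reflection in it.
These reflections generate the affine Weyl group $\cW$.
Let $C$ be an open alcove.

Put $e^\mu=e^{i\langle\mu,\theta\rangle}$ and $x_j=\sum_{\mu\in\cW_0\varpi_j}e^\mu$.
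The invariant trigonometric polynomials form the polynomial ring $\cA=\bbc[x_1,\dots,x_d]$, and the coefficients in \eqref{operator} are $g_{ij}=\sum_l\partial_{\theta_l}x_i\,\partial_{\theta_l}x_j\in\cA$.
The map $x$ takes $C$ onto a bounded domain $\Omega$ in a real form of $\bbc^d$.
If $J$ is its Jacobian, then $dx=|J|d\theta$, and on $\Omega$
$$|J|^2=\delta=\prod_c\delta_c.$$
Here $c$ runs over the $\cW$-orbits of mirrors, and $\delta_c\in\cA$ is irreducible and positive on $\Omega$.
For a real function $k$ on the set of orbits, the \vocab{Heckman--Opdam weight} is $w_k=\prod_c\delta_c^{k_c-1/2}$.
The weights of type $BC$ are included.

A dominant vector $\eta\in\fa$ with all $\langle\varpi_j,\eta\rangle\in\bbz_{>0}$ defines a degree on $\bbc[X]$ by $\deg e^\mu=\langle\mu,\eta\rangle$.
On $\cA$ this is the weighted degree with $\deg x_j=\langle\varpi_j,\eta\rangle$.
Given real numbers $n_1,\dots,n_N$, we put $\deg u=\max_a(\deg u_a+n_a)$ for $u\in\cA^N$.
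A \vocab{matrix Bochner pair} $(W,\fD)$ consists of a smooth, positive-definite, integrable $N\times N$ matrix function $W$ on $\Omega$ and an operator \eqref{operator} with polynomial coefficients.
We require that $\fD$ does not raise the degree, for some choice of $\eta$ and the $n_a$, and that it is symmetric for
$$\langle u,v\rangle_W=\int_\Omega v^*Wu\,dx,\qquad u,v\in\cA^N.$$
For $A_1$ and $n_a=0$ these are the hypergeometric pairs of \cite{casper}, after rescaling $x$ and transposing.
Two weights are \vocab{congruent} if $W_1=B^*W_2B$ for some $B\in GL_N(\bbc(x))$.

All representations below are finite dimensional.
For a unitary representation $\tau$ of $\cW$, let $\cM_\tau$ be the $\cA$-module of finite sums $u=\sum_{\mu\in\fa}c_\mu e^\mu$ satisfying $u(w\theta)=\tau(w)u(\theta)$ for all $w\in\cW$.
We will see that it is free of rank $\dim\tau$.
Taking a basis as the columns of a matrix $\Phi_\tau$, we obtain a matrix $Q_\tau=\Phi_\tau^*\Phi_\tau$ with entries in $\cA$.

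\begin{thm}[Bounded Weights]\label{bounded theorem}
\leavevmode
\begin{enumerate}[(a)]
\item If $(W,\fD)$ is a matrix Bochner pair and $W$ is bounded, then $W$ is congruent to
$$w_{k_1}Q_{\tau_1}\oplus\dots\oplus w_{k_m}Q_{\tau_m},$$
where $k_j\geq1/2$ and the $\tau_j$ are irreducible unitary representations of $\cW$.
\item Conversely, for every $k\geq0$, every unitary $\tau$, and every strictly dominant $\eta$, the matrix $w_kQ_\tau$ is the weight of a matrix Bochner pair.
\item Up to a change of basis of $\cM_\tau$, the irreducible $\tau$ give only finitely many matrices $Q_\tau$, each of size at most $|\cW_0|$.
\end{enumerate}
\end{thm}

Unbounded weights involve braid groups.
For them the natural setting is slightly larger than that of free modules.
A \vocab{Bochner system} is a triple $(\cM,W,\fD)$ as follows.
\begin{itemize}
\item $\cM\subseteq\cA^N$ is a reflexive module of rank $N$, locally free where $\delta\neq0$.
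It carries a degree with $\deg fu=\deg f+\deg u$ and $\deg(u+v)\leq\max(\deg u,\deg v)$, such that $\deg u-\max_a\deg u_a$ is bounded on $\cM\setminus\{0\}$.
\item $W$ is a smooth Hermitian metric over $\Omega$ on the vector bundle defined by $\cM$, and every element of $\cM$ is square integrable.
\item $\fD:\cM\to\cM$ is a symmetric differential operator with the leading term of \eqref{operator} which does not raise the degree.
\end{itemize}
Every matrix Bochner pair is a Bochner system, and every system has an orthogonal basis of polynomial eigenfunctions.
The Gram matrix of $N$ independent elements of $\cM$ is determined up to congruence, and we call it the weight of the system.

Let $U=\{\delta\neq0\}\subset\bbc^d$.
The deck group $\cB$ of its universal cover $\widetilde U$ is the affine braid group.
It is generated by \vocab{braid reflections} $T$, which are half turns $s_H\mapsto e^{i\pi}s_H$ about mirrors.
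The kernel $\cP$ of $\cB\to\cW$ is the pure braid group.
For a unitary representation $\rho$ of $\cB$ on $E=\bbc^N$, let $\cR(\rho)$ be the space of holomorphic functions $u:\widetilde U\to E$ with $u(b\theta)=\rho(b)u(\theta)$ and with \vocab{moderate growth}, meaning
$$|u|\leq me^{m|\mathrm{Im}\,\theta|}|J|^{-m}\quad\text{for some }m.$$
Fix a lift of $C$ to $\widetilde U$.
Any $N$ elements of $\cR(\rho)$ independent over $\cA$ are the columns of a matrix $\Phi_\rho$, and
$$W_\rho=|J|^{-1}\Phi_\rho^*\Phi_\rho$$
is well defined up to congruence.
We say that $\rho$ is of \vocab{Hecke type} if
\begin{equation}\label{hecke condition}
\rho(T)-\rho(T)^{-1}\ \text{ commutes with }\ \rho(\cP)\ \text{ for every braid reflection }T.
\end{equation}

We also need a counterpart of the condition $\alpha,\beta>-1$ on Jacobi weights.
Put
$$E_T=\{v\in E:\rho(Tp)v=\rho(pT)v\ \text{ for all }p\in\cP\}.$$
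This space is invariant under $\rho(T)$.
Choose $a\geq-1/2$, possibly depending on the orbit of the mirror.
Let $R_T$ be the Hermitian matrix with $e^{i\pi R_T}=\rho(T)$ which has spectrum in $(a,a+2]$ on $E_T$ and in $(-\frac12,\frac32]$ on $E_T^\perp$.
Let $\cM(\rho,a)$ consist of the $u\in\cR(\rho)$ such that, for every $T$,
\begin{equation}\label{wall condition}
s_H^{-R_T}u\ \text{ is holomorphic at generic points of the mirror $H$ of $T$.}
\end{equation}
We say that $\rho$ has \vocab{finite moments} if $\cM(\rho,a)\subset L^2(C,E)$ for some $a$.
By Lemma \ref{moment lemma}, this holds whenever each $R_T$ has spectrum greater than $-1/\mathsf h$ on $E_T^\perp$, where $\mathsf h$ is the largest Coxeter number of a component of the root system.

\begin{thm}[Classification Theorem]\label{classification theorem}
A weight matrix is congruent to the weight of a Bochner system if and only if it is congruent to $W_\rho$, for a unitary representation $\rho$ of $\cB$ of Hecke type with finite moments.
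\end{thm}

The next theorem solves \eqref{hecke condition}.
For a subgroup $\Gamma\subseteq\cW$, write $\cB_\Gamma$ for its preimage in $\cB$.
If $\cW'\subseteq\cW$ is generated by reflections, then filling in the other mirrors maps $\cB_{\cW'}$ onto the braid group of $\cW'$.

\begin{thm}[Representations of Hecke Type]\label{hecke theorem}
An irreducible unitary representation of $\cB$ is of Hecke type if and only if it is induced from a unitary representation $\rho_0$ of some $\cB_\Gamma$, with $\Gamma$ of finite index in $\cW$, having the following form.
There is a normal subgroup $\cW'$ of $\Gamma$ generated by reflections, such that the restriction of $\rho_0$ to $\cB_{\cW'}$ factors through the braid group of $\cW'$ and equals $\tau\otimes\psi$.
Here $\tau$ is a unitary representation of $\cW'$, and $\psi$ is a unitary representation of its Hecke algebra:
$$(\psi(T)-e^{i\pi k_H})(\psi(T)+e^{-i\pi k_H})=0,\qquad 0<k_H\leq 1/2.$$
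\end{thm}

Finally, we obtain a normal form for the operator itself.

\begin{thm}[Normal Form]\label{normal form}
For every Bochner system there are a unitary representation $\rho$ of Hecke type and an isomorphism $\Phi:\cM[\delta^{-1}]\to\cR(\rho)$ such that $W dx=\Phi^*\Phi\,d\theta$ and
\begin{equation}\label{normal form equation}
\Phi\fD\Phi^{-1}=\sum_{j=1}^d(\partial_{\theta_j}+Z_j)^2-V(\theta).
\end{equation}
The $Z_j$ are constant skew-Hermitian matrices.
The potential $V$ is single-valued and meromorphic on $\fa_\bbc$ and Hermitian on $\fa$, and its only singularities are poles of order at most two on the mirrors.
The $Z_j$ and the values of $V$ commute with $\rho(\cP)$.
Either the $Z_j$ do not all commute with one another, or they all vanish and
\begin{equation}\label{partial fractions}
V=\sum_H\frac{K_H}{s_H^2}+\sum_{\mu\in\fa}C_\mu e^\mu,
\end{equation}
where $K_H$ and $C_\mu$ are constant matrices and the second sum is finite.
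\end{thm}

For $\tau$ induced from the trivial representation of a parabolic subgroup of $\cW_0$, the weights $w_kQ_\tau$ were introduced by van Pruijssen \cite{pruijssen}.
Weights built from Hecke algebra monodromy were constructed by Dunkl \cite{dunkl} in type $A$, and by Shelley-Abrahamson \cite{shelley} for finite reflection groups.
Our theorems show that these two mechanisms, combined with induction, account for every solution.
Two features of the answer are special to several variables: the $Z_j$ need not commute, and the blocks $Q_\tau$ cannot always be reduced to scalar Heckman--Opdam weights (Remarks \ref{curvature remark} and \ref{signature remark}).

Congruence is coarser than equivalence by Darboux transformations, and we do not classify the systems within a congruence class.
Also, for unbounded weights our converse produces Bochner systems, and we do not decide which of them are matrix Bochner pairs.

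\section{Background}
\subsection{The matrix Bochner problem}
Dur\'an \cite{duran} asked for all weight matrices on the line which admit a symmetric second-order operator preserving degrees.
Dur\'an and Gr\"unbaum \cite{durangrunbaum} treated scalar leading coefficients by factoring the weight and requiring a certain conjugated potential to be Hermitian.
Lemma \ref{symmetry lemma} below is the version of their criterion in several variables.
Casper and Yakimov \cite{casperyakimov} proved that, when the algebra of all differential operators of the weight is full, the weight is a Darboux transformation of a direct sum of classical weights, and is congruent to such a sum.
Fullness can fail; see \cite{bono} and the references there.

In several variables, the scalar problem has been studied by Bakry, Orevkov, and Zani \cite{boz} and by Soukhanov \cite{soukhanov}.
Soukhanov controls the curvature of the metric by showing that it is polynomial and of small degree.
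We use the same idea for the curvature of a vector bundle in Proposition \ref{flat connection}.
Matrix examples of higher rank were obtained from spherical functions in \cite{kpr}.
Heckman and Opdam \cite{heckmanopdam} found that affine Hecke algebras govern the monodromy of the scalar hypergeometric system.
The potentials in our converse are modeled on spin Calogero--Sutherland operators \cite{cherednik} and their twisted versions \cite{polychronakos}.
The block structure in Lemma \ref{block lemma} resembles the trivial monodromy conditions of \cite{goncharenko}.

\subsection{Braid groups and regular connections}\label{facts}
The map $x$ identifies $\fa_\bbc/\cW$ with $\bbc^d$, and $J$ is a constant multiple of the Weyl denominator (see \cite[Ch.~VI, \S3]{bourbaki} and \cite{heckmanopdam}).
Thus near any point, the holomorphic functions of $x$ are the holomorphic functions of $\theta$ invariant under the stabilizer of that point.
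Near a generic point of a mirror $H$ we use orthonormal coordinates $(s,y)=(s_H,y_1,\dots,y_{d-1})$.
There the functions of $x$ are those which are even in $s$.

The braid reflections over a given mirror form one $\cP$-conjugacy class, and the squares of all braid reflections generate $\cP$.
The braid reflections attached to the walls of $C$ generate $\cB$ and satisfy the braid relations, and every braid reflection is conjugate to one of them \cite{lek}.

We use three results of Deligne \cite[Ch.~II, \S\S4--5]{deligne}.
\begin{enumerate}[(D1)]
\item A flat algebraic connection on $U$ is regular if it is regular along a nonempty open subset of each boundary divisor of one normal compactification.
\item There is a unique regular algebraic connection with monodromy $\rho$.
For unitary $\rho$, its module of sections is $\cR(\rho)$.
\item On a normal crossing compactification, compatible logarithms of the local monodromies determine an algebraic vector bundle extending it, defined by conditions of the form \eqref{wall condition}.
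\end{enumerate}

Two elementary facts will be used repeatedly.
The first is the \vocab{line principle}.
Let $f(s,y)$ be holomorphic for small $s\neq0$ and for $y$ in a polydisc with real center, possibly multivalued in $s$.
If $f(\cdot,y)$ is single-valued with a pole of order at most $m$ for almost every real $y$, then $s^mf$ is holomorphic.
Indeed, the difference of two branches and the Laurent coefficients are holomorphic in $y$.
The second is
\begin{equation}\label{separation}
\mathrm{Re}\,r,\ \mathrm{Re}\,r'>-\tfrac12,\quad r-r'\in2\bbz,\quad r(r-1)=r'(r'-1)\quad\Longrightarrow\quad r=r'.
\end{equation}
Otherwise $r+r'=1$, and one of the two numbers is at most $-1/2$.

\section{Symmetry conditions}
\subsection{Fundamental calculations}
In this section and the next we fix a Bochner system and pull it back by $x$.
Over $C$ we use the metric $h=|J|W$ and write $(u,v)=v^*hu$, so that $\langle u,v\rangle_W=\int_C(u,v)\,d\theta$.
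In the coordinates $\theta$, the leading term of $\fD$ is the Laplacian $\Delta$.
Hence there are a unique connection $\nabla$ and a unique endomorphism $\cV$ with
$$\fD=\sum_{j=1}^d\nabla_j^2-\cV.$$
Both are $\cW$-invariant and algebraic on the torus $\bbt=\mathrm{Spec}\,\bbc[X]$, with no poles off the mirrors.
For a scalar function $f$,
\begin{equation}\label{commutator}
[\fD,f]=2\nabla_{\grad f}+\Delta f.
\end{equation}
By a \vocab{test function} we mean a smooth real function of $x$ on a neighborhood of $\overline\Omega$.
For two sections $u,v$, let $\bj$ be the vector field with components $\bj_l=(\nabla_lu,v)-(u,\nabla_lv)$.

\begin{lem}\label{symmetry lemma}
Over $C$, the connection $\nabla$ is unitary and $\cV$ is Hermitian.
For $u,v\in\cM$ we have $\dv\bj=(\fD u,v)-(u,\fD v)$, and for every test function $\phi$,
\begin{equation}\label{flux}
\int_C(\phi\dv\bj+\grad\phi\cdot\bj)\,d\theta=0.
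\end{equation}
\end{lem}
\begin{proof}
We have
$$\fD(\phi u)=\phi\,\fD u+\sum_i\phi_{x_i}[\fD,x_i]u+\sum_{i,j}\phi_{x_ix_j}g_{ij}u.$$
The coefficients of $\phi$ and its derivatives lie in $\cM$, so they are square integrable.
By polynomial approximation in the $C^2$ norm, the identities
$$\langle\fD(\phi u),v\rangle_W=\langle\phi u,\fD v\rangle_W,\qquad\langle\fD u,\phi v\rangle_W=\langle u,\fD(\phi v)\rangle_W$$
therefore hold for all test functions.
Taking $\phi$ with compact support in $\Omega$ shows that $\fD$ is formally self-adjoint.
The formal adjoint is built from the adjoint connection and the adjoint of $\cV$, so uniqueness gives the first claim.
The formula for $\dv\bj$ follows.
Adding the two identities and using \eqref{commutator} gives \eqref{flux}.
\end{proof}

Let $\cO$ be the discrete valuation ring of rational functions on $\bbt$ of degree at most $0$.

\begin{lem}\label{lattice lemma}
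There is an $\cO$-lattice $\Lambda\subset\cM\otimes_\cA\bbc(\bbt)$ preserved by every $\nabla_j$.
\end{lem}
\begin{proof}
Extend the degree to $\cM\otimes_\cA\bbc(x)$, and let $\Lambda$ be the $\cO$-span of the elements of degree at most $0$.
It is a lattice because $\deg u-\max_a\deg u_a$ is bounded.
Put $\xi_i=x_i^{-1}\grad x_i$.
These vector fields do not raise the degree of rational functions.
By \eqref{commutator} and the Leibniz rule, $\nabla_{\xi_i}$ preserves $\Lambda$.
The matrix $(x_i^{-1}\partial_{\theta_j}x_i)$ has entries in $\cO$.
Its determinant has degree $0$, since the highest weight in $J$ is $\sum_i\varpi_i$.
Thus each $\partial_{\theta_j}$ is an $\cO$-linear combination of the $\xi_i$.
\end{proof}

\subsection{The boundary conditions at a wall}
Consider a generic point of a wall of $C$, with $s>0$ on $C$.
Since $\cM$ is reflexive, it is locally free there, and we work in a local basis taken from $\cM$.
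The operator $\fD$ preserves even holomorphic sections.
By \eqref{commutator} with $f=s^2$ and $f=y_b$, so do $s\nabla_s$ and the tangential derivatives $\nabla_b$.
Hence so does $\nabla_s^2-\cV$.
Writing $\nabla_s=\partial_s+\omega_s$ and $\nabla_b=\partial_{y_b}+\omega_b$, we conclude that $s\omega_s$, $\omega_b$, and $s^2\cV$ are even and holomorphic, with
\begin{equation}\label{residue}
s\omega_s=R_0(y)+O(s^2),\qquad s^2\cV=R_0(R_0-1)+O(s^2).
\end{equation}
We may assume that the number of distinct eigenvalues of $R_0(y)$ is locally constant.

For real $y$, a \vocab{normal frame} is a solution of $\partial_s\Psi=\Psi\omega_s$ with $\Psi^*\Psi=h$ for $s>0$.
Normal frames exist because $\nabla$ is unitary.

\begin{prop}\label{wall proposition}
For almost every real $y$, every normal frame has the form
$$\Psi=s^RG(s^2),$$
where $G$ is holomorphic and invertible, and $R=G(0)R_0G(0)^{-1}$ is Hermitian with spectrum in $(-\frac12,\infty)$.
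\end{prop}
\begin{proof}
Let $u,v$ belong to the local basis.
The function
$$\partial_s\bj_s=((\nabla_s^2-\cV)u,v)-(u,(\nabla_s^2-\cV)v)$$
is integrable, so as $s\to0$ the function $\bj_s(s,\cdot)$ converges in $L^1$ and almost everywhere.
By \eqref{flux} and the divergence theorem, the limit is zero.
Fix a value of $y$ for which all these limits vanish and $h(\cdot,y)$ is integrable.

Levelt's normal form \cite{levelt}, in the variable $s^2$, gives
$$\Psi=s^Ys^SG(s^2).$$
Here $G$ is holomorphic and invertible, $S$ is diagonalizable with eigenspaces $E(r)$, and $Y$ is nilpotent with $YE(r)\subseteq\bigoplus_{n\geq0}E(r-2n)$.
If $Y_0$ is the block diagonal part of $Y$, then $G(0)R_0G(0)^{-1}=S+Y_0$.
Integrability of $h$ gives $\mathrm{Re}\,r>-1/2$ for each eigenvalue $r$.
In particular $sh\to0$, and so $\bj_s\to0$ for all even holomorphic sections $u,v$.

Expand $s^2\Psi\cV\Psi^{-1}$ in the functions $s^\mu(\log s)^n$.
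The part with $\mu=0$ has the form $s^YKs^{-Y}$.
Here $KE(r)\subseteq\bigoplus_{n\geq0}E(r-2n)$, and by \eqref{residue} the diagonal blocks of $K$ are $(r+Y_0)(r+Y_0-1)$.
Since $\Psi\cV\Psi^{-1}$ is Hermitian for $s>0$, so is $s^YKs^{-Y}$.
This matrix has constant eigenvalues, so it is bounded.
Being a polynomial in $\log s$, it is constant.
Thus $K$ is Hermitian and commutes with $Y$.

By \eqref{separation}, the diagonal blocks of $K$ within one class of exponents modulo $2$ have distinct eigenvalues.
So there is a matrix $B$, triangular in the same sense and with identity diagonal blocks, for which $B^{-1}KB$ is block diagonal.
Since $s^{-S}Bs^S$ is an invertible polynomial in $s^2$, we may replace $S$ by $BSB^{-1}$ at the cost of changing $G$.
The $E(r)$ in one class are now eigenspaces of $K$ on their sum, so $Y$ preserves each of them.
With $R=S+Y$ we obtain $\Psi=s^RG$ and $K=R(R-1)$.

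Finally, take $u=G^{-1}e$ and $v=G^{-1}e'$ for constant vectors $e,e'$.
Then $\bj_s$ is the Wronskian of $s^Re$ and $s^Re'$.
Both solve $f''=s^{-2}Kf$ with $K$ Hermitian, so the Wronskian is constant, equal to $e'^*(R-R^*)e$.
It tends to zero, and therefore $R=R^*$.
\end{proof}

We call $y$ \vocab{good} if the conclusion of Proposition \ref{wall proposition} holds.

\begin{lem}\label{block lemma}
Let $y$ be good, and let $M(s)$ be an even holomorphic matrix which is Hermitian or skew-Hermitian with respect to $h$ for $s>0$.
Then $\Psi M\Psi^{-1}$ is holomorphic at $s=0$.
Its value there is the block diagonal part of $G(0)M(0)G(0)^{-1}$ with respect to the eigenspaces of $R$.
\end{lem}
\begin{proof}
The block from $E(r)$ to $E(r')$ is $s^{r'-r}$ times an even holomorphic function.
The eigenspaces are orthogonal, so by symmetry it is also $s^{r-r'}$ times such a function.
Hence it vanishes unless $r-r'\in\bbz$, and in that case it is $O(s^{|r-r'|})$.
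\end{proof}

Let $F_{ij}=[\nabla_i,\nabla_j]$ be the curvature.
It is skew-Hermitian over $C$.

\begin{prop}\label{extension}
The eigenvalues of $R$ are independent of $y$.
For good $y$, the matrices
$$\Psi\cV\Psi^{-1}-s^{-2}R(R-1)\qquad\text{and}\qquad s\,\Psi(\nabla_b\cV)\Psi^{-1}$$
are holomorphic at $s=0$.
Moreover, in a suitable gauge $\nabla$ extends holomorphically across the wall.
\end{prop}
\begin{proof}
The eigenvalues $r(y)$ and spectral projectors $\Pi_r(y)$ of $R_0$ are analytic.
By Proposition \ref{wall proposition}, the $r(y)$ are real and $R_0=\sum r\Pi_r$.
The matrix $M=sF_{sb}$ is even and holomorphic, and
$$M(0)=-\partial_{y_b}R_0-[\omega_b,R_0],\qquad\Pi_rM(0)\Pi_r=-(\partial_{y_b}r)\Pi_r.$$
By Lemma \ref{block lemma} these real scalar blocks are skew-Hermitian, so $\partial_{y_b}r=0$ and $\Psi F_{sb}\Psi^{-1}$ is holomorphic.
The lemma applies directly to the tangential components of $F$.
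It also applies to $\cV-s^{-2}G^{-1}R(R-1)G$, and to $s^2\nabla_b\cV$, whose diagonal blocks at $s=0$ are $\partial_{y_b}(r^2-r)=0$.
This proves the first two claims.

The metric $h$ is real analytic, being parallel for $\nabla$.
Choose the normal frames with $\Psi(s_0,y)=h(s_0,y)^{1/2}$ for a small fixed $s_0>0$, so that they are analytic in $y$.
In this gauge $\nabla$ becomes $d+\sum_b\widetilde\omega_b\,dy_b$, with $\partial_s\widetilde\omega_b=\Psi F_{sb}\Psi^{-1}$.
The right side is holomorphic by the line principle, and hence so is $\widetilde\omega_b$.
\end{proof}

\section{Monodromy}
\subsection{Removing the curvature}
\begin{prop}\label{flat connection}
There is a $\cW$-invariant algebraic form $\cZ=\sum_j\cZ_jd\theta_j$, with values in endomorphisms and with no poles off the mirrors, such that $\nabla^0=\nabla-\cZ$ is flat.
Each $\cZ_j$ is skew-Hermitian over $C$, is parallel for $\nabla^0$, and preserves $\Lambda$.
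If $\nabla$ is flat, then $\cZ=0$.
\end{prop}
\begin{proof}
Let $\cF$ be the unital $\bbc$-algebra generated by the $F_{ij}$ and all their iterated covariant derivatives.
It is stable under $\cW_0$, under the $\nabla_j$, and under taking adjoints over $C$.

We claim that $\tr f$ is constant for every $f\in\cF$.
It is a rational function on $\bbt$ with no poles off the mirrors.
By Proposition \ref{extension} it has no pole along a wall of $C$.
Since $\cF$ is stable under $\cW_0$, it has no poles at all, and so lies in $\bbc[X]$.
By Lemma \ref{lattice lemma}, every element of $\cF$ preserves $\Lambda$, so $\tr f$ and all its $\cW_0$-translates have degree at most $0$.
Thus each exponent $\mu$ in $\tr f$ satisfies $\langle w\mu,\eta\rangle\leq0$ for all $w\in\cW_0$.
Taking $w\mu$ dominant gives $\mu=0$, which proves the claim.

In particular $\tr(f^*f)$ is constant, so evaluation at one point of $C$ is injective on $\cF$.
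Hence $\cF$ is a finite-dimensional $C^*$-algebra, and all its derivations are inner.
There is then a unique $\cZ_j\in[\cF,\cF]$ with
$$[\nabla_j,f]=[\cZ_j,f]\quad\text{for all }f\in\cF.$$
By uniqueness, $\cZ_j$ is skew-Hermitian and $\cZ$ is invariant.
If $\nabla$ is flat, then $\cF=\bbc$ and $\cZ=0$.

The operators $\nabla_j^0=\nabla_j-\cZ_j$ commute with $\cF$.
Therefore their curvature $F_{ij}-[\cZ_i,\cZ_j]$ lies in the center of $\cF$.
On the image of a minimal central idempotent, it is thus a constant scalar two-form $\beta$.
In a rational frame of this image, the trace of the curvature is the differential of the trace of the connection form.
So $\beta$ is the differential of a rational one-form on $\bbt$.
Choose a compact torus $\mathrm{Im}\,\theta=\text{const}$ on which one monomial dominates the denominator of this one-form.
It misses the poles, and averaging over it gives $\beta=0$.
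\end{proof}

\subsection{The Hecke condition}
\begin{proof}[Proof of Theorem \ref{normal form}]
The connection $\nabla^0$ descends to $U$ and is unitary over $C$.
Choose a trivialization $\Phi$ on $\widetilde U$ with $\Phi\nabla^0\Phi^{-1}=d$ and with $\Phi^*\Phi=h$ on $C$.
Then $\Phi(b\theta)=\rho(b)\Phi(\theta)$ for a representation $\rho$ of $\cB$.
Put
$$Z_j=\Phi\cZ_j\Phi^{-1},\qquad V=\Phi\cV\Phi^{-1}.$$
The $Z_j$ are constant and skew-Hermitian.
They commute with $\rho(\cP)$, because $\cZ_j$ is single-valued on $\fa_\bbc$.
This gives \eqref{normal form equation}.

Let $T$ be the braid reflection of a wall of $C$, let $y$ be good, and let $Z_s$ be the normal component of $Z$.
Then $e^{sZ_s}\Phi$ is a normal frame, so
\begin{equation}\label{local Phi}
\Phi=e^{-sZ_s}s^RG(s^2).
\end{equation}
Hence $\rho(T)=\Phi(e^{i\pi}s)\Phi(s)^{-1}=e^{sZ_s}e^{i\pi R}e^{sZ_s}$.
Letting $s\to0$, we find
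\begin{equation}\label{local monodromy}
\rho(T)=e^{i\pi R}.
\end{equation}
Since $R$ is Hermitian, $\rho$ is unitary.

If $L$ is a constant matrix with $e^{i\pi L}=\rho(T)$, then $s^{-L}\Phi$ is meromorphic by \eqref{local Phi} and the line principle.
So $\nabla^0$ is regular along each component of $\delta=0$.
Compactify $\bbc^d$ to the weighted projective space defined by $\deg$.
It is normal and has one divisor at infinity.
Along that divisor $\nabla^0$ is regular, because it preserves $\Lambda$.
By (D1) and (D2), $\Phi$ identifies $\cM[\delta^{-1}]$ with $\cR(\rho)$.

Let $\mathcal S$ be the linear span of the values of $V$ on $\widetilde U$.
It is normalized by $\rho(\cB)$.
By analytic continuation, it is already spanned by the values on any open set.
Proposition \ref{extension} and the line principle show that $s^2V$ is single-valued and holomorphic near a generic point of the wall.
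Thus $\rho(T^2)$ commutes with $\mathcal S$.
So do all its conjugates, and hence so does $\rho(\cP)$.
In particular $V$ is single-valued on the complement of the mirrors.
By equivariance and Hartogs' theorem it is meromorphic on $\fa_\bbc$, with poles as stated.
Furthermore,
\begin{equation}\label{K commutes}
K=R(R-1)=\lim_{s\to0}s^2V\in\mathcal S\quad\text{commutes with }\rho(\cP).
\end{equation}
The function $\sin\pi r$ is invariant under $r\mapsto1-r$.
Therefore $\rho(T)-\rho(T)^{-1}=2i\sin\pi R$ is a polynomial in $K$.
This proves \eqref{hecke condition} for the walls of $C$, and the general case follows by conjugation.

Suppose finally that the $Z_j$ commute.
Then $\nabla$ is flat, so $Z=0$.
By Proposition \ref{extension}, the polar part of $V$ along $H$ is $K_H/s_H^2$ with $K_H$ constant.
By equivariance the norms of the $K_H$ are bounded, so $\sum_HK_H/s_H^2$ converges off the mirrors and has moderate growth.
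Hence $V_0=V-\sum_HK_H/s_H^2$ is entire, equivariant, and of moderate growth.
The translations in $\cW$ act on $\mathcal S$ by commuting unitary operators.
In a joint eigenbasis, each component of $V_0$ is $e^\lambda$, with $\lambda\in\fa$, times a holomorphic function on $\bbt$ of moderate growth.
Such a function lies in $\bbc[X]$, and \eqref{partial fractions} follows.
\end{proof}

\section{Construction of Bochner systems}
\subsection{The operator}
Let $\rho$ be a unitary representation of Hecke type, and fix $a$.
It follows from the definition that $E_T$ is invariant under $\rho(\cP)$ and $\rho(T)$.
It is also the common kernel of the operators $\rho(T^{-1}pT)-\rho(p)$ for $p\in\cP$.
Consequently,
\begin{equation}\label{ET invariant}
\text{every matrix commuting with $\rho(\cP)$ preserves $E_T$ and $E_T^\perp$.}
\end{equation}
Note also that $R_{bTb^{-1}}=\rho(b)R_T\rho(b)^{-1}$ for $b\in\cB$.

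The matrix $R_T(R_T-1)$ commutes with $\rho(\cP)$.
On $E_T$ this holds because $\rho(T)$ itself commutes with $\rho(\cP)$.
On $E_T^\perp$ it follows from \eqref{hecke condition}, since $\sin\pi r$ determines $r(r-1)$ for $r\in(-\frac12,\frac32]$.
Thus $K_H=R_T(R_T-1)$ depends only on the mirror $H$ of $T$.
We define
\begin{equation}\label{model operator}
\fD_\rho=\Delta-V_\rho,\qquad V_\rho=\sum_H\frac{K_H}{s_H^2}.
\end{equation}
The potential $V_\rho$ is equivariant, Hermitian on $\fa$, and of moderate growth.

Write $\cM=\cM(\rho,a)$.
Each $R_T$ commutes with the image of the centralizer of $T$, so (D3) applies.
It shows that $\cM$ is finitely generated and reflexive, with $\cM[\delta^{-1}]=\cR(\rho)$.
Its local holomorphic sections are the local equivariant functions satisfying \eqref{wall condition}.

\begin{lem}\label{operator lemma}
The operator $\fD_\rho$ preserves $\cM$.
For strictly dominant $\eta$, there is a degree on $\cM$, as in the definition of a Bochner system, which $\fD_\rho$ does not raise.
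\end{lem}
\begin{proof}
Equivariance and moderate growth are preserved, so we check \eqref{wall condition}.
Let $u=s^{R_T}f$ with $f$ even and holomorphic.
Then
$$(\partial_s^2-s^{-2}K_H)u=s^{R_T}(\partial_s^2f+2s^{-1}R_T\partial_sf)$$
has the same form.
The remainder $V'=V_\rho-s^{-2}K_H$ is holomorphic, and it preserves $E_T$ and $E_T^\perp$ by \eqref{ET invariant}.
On each of these spaces, the eigenvalues of $R_T$ differ by less than $2$.
Thus $s^{-R_T}V's^{R_T}=o(s^{-2})$.
By equivariance this matrix is single-valued and even, so it is holomorphic.
Hence $\fD_\rho\cM\subseteq\cM$.

The tube on which $-\mathrm{Im}\,\theta$ is strictly dominant is convex and meets no mirror.
On a lift of this tube, the translations in $\cW$ act through commuting unitary matrices.
So each $u\in\cR(\rho)$ has there a Fourier expansion $\sum c_\mu e^\mu$, with $\mu$ in finitely many cosets of $X$ in $\fa$.
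By moderate growth, $\langle\mu,\varpi_j\rangle$ is bounded above on the support for each $j$.
Hence only finitely many terms have $\langle\mu,\eta\rangle$ above any given bound.
Put
$$\deg u=\max\{\langle\mu,\eta\rangle:c_\mu\neq0\}.$$
This degree is additive on products of such series.
By Cramer's rule, it differs by a bounded amount from the maximal degree of the coordinates of $u$ in a fixed rational basis.
The Laplacian does not raise it.
Neither does $V_\rho$, which is bounded on $\fa-it\eta$ uniformly for $t\geq1$.
\end{proof}

\subsection{Symmetry}
The exponents can be negative, so boundary terms could appear on faces of any codimension.
The next proposition shows that unitarity rules them out.

\begin{prop}\label{symmetric proposition}
If $\cM\subset L^2(C,E)$, then $\fD_\rho$ is symmetric on $\cM$.
\end{prop}
\begin{proof}
Fix $u,v\in\cM$, and form $\bj$ with the trivial connection and the inner product of $E$.
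We prove \eqref{flux} for all test functions; the case $\phi=1$ is the assertion.
Both terms of the integrand are integrable, since $\cM$ is stable under $\fD_\rho$ and under the vector fields $\grad x_i$.
By a partition of unity, we may assume that $\phi$ is supported near a point $p$ of an open face of codimension $q$.
We use induction on $q$, the case $q=0$ being the divergence theorem.

Write $\theta=(z,y)$, where $z\in\bbr^q$ is normal to the face and vanishes on it.
Near $p$, the conditions defining local sections of $\cM$ are invariant under translations of $y$ and complex dilations of $z$.
The full rotation $z\mapsto e^{2\pi i}z$ acts by a unitary matrix which commutes with the local monodromy.
Split $E$ into its eigenspaces and expand along the rotations.
This shows that the germs of sections at $p$ are generated by finitely many nonzero functions $u_j(z)$, homogeneous of real degrees $\gamma_j$.
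They are square integrable near $p$, so $\gamma_j>-q/2$.

Let $\chi$ be smooth with compact support and equal to $1$ near $0$, and put $\chi_\epsilon=\chi(|z|^2/\epsilon^2)$.
Since $|z|^2$ is an analytic function of $x$ near $p$, the inductive hypothesis applies to $(1-\chi_\epsilon)\phi$.
By dominated convergence, it remains to show that
$$\int_C\phi\grad\chi_\epsilon\cdot\bj\,d\theta=\frac2{\epsilon^2}\int_C\phi\,\chi'(|z|^2/\epsilon^2)\big((\vartheta u,v)-(u,\vartheta v)\big)d\theta$$
tends to zero, where $\vartheta=\sum z_l\partial_{z_l}$.
Expand $u$ and $v$ in the generators $u_j$.
Each coefficient $f$, and also $f=\phi$, is invariant under the stabilizer of $p$, so $f=f(0,y)+O(|z|^2)$ and $\vartheta f=O(|z|^2)$.
The error terms contribute integrals of a fixed integrable function over shrinking sets.
The main terms are constant multiples of
\begin{equation}\label{main term}
(\gamma_j-\gamma_l)\,\epsilon^{\gamma_j+\gamma_l+q-2}\int_\Sigma(u_j,u_l),
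\end{equation}
where $\Sigma$ is the part of the unit sphere in the local chamber.
This vanishes if $\gamma_j=\gamma_l$.
It tends to zero if $|\gamma_j-\gamma_l|\geq2$, because both degrees exceed $-q/2$.

In the remaining case, let $w_0$ be the longest element of the stabilizer of $p$.
The isometry $\iota=-w_0$ of $\bbr^q$ preserves $\Sigma$.
For $z\in\Sigma$, the path $e^{i\pi t}\iota z$, $0\leq t\leq1$, avoids the mirrors through $p$ and ends at $w_0z$.
It defines an element $b\in\cB$ independent of $z$, and
$$e^{i\pi\gamma_j}u_j(\iota z)=\rho(b)u_j(z).$$
Since $\rho(b)$ is unitary, the integral in \eqref{main term} equals $e^{i\pi(\gamma_j-\gamma_l)}$ times itself.
It therefore vanishes when $0<|\gamma_j-\gamma_l|<2$.
\end{proof}

\begin{lem}\label{moment lemma}
If every $R_T$ has spectrum greater than $-1/\mathsf h$ on $E_T^\perp$, then $\rho$ has finite moments.
\end{lem}
\begin{proof}
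Take $a=0$, and choose $0\leq\kappa<1/\mathsf h$ with $R_T\geq-\kappa$ for all $T$.
For $u\in\cM(\rho,0)$, the function $\log(|J|^\kappa|u|)$ is plurisubharmonic off the mirrors and bounded above near their generic points.
Plurisubharmonic functions extend across analytic sets of codimension two, so $|J|^\kappa|u|$ is locally bounded.
An intersection of mirrors of codimension $q$ lies on at most $q\mathsf h/2$ mirrors.
Hence $|J|^{-2\kappa}$ is integrable on $C$.
\end{proof}

\subsection{Proof of the Classification Theorem}
Suppose that $\rho$ is unitary, of Hecke type, and has finite moments.
By Lemma \ref{operator lemma} and Proposition \ref{symmetric proposition}, for suitable $a$ the module $\cM(\rho,a)$ and the operator $\fD_\rho$ form a Bochner system with weight $W_\rho$.

Conversely, let $(\cM,W,\fD)$ be any Bochner system.
By Theorem \ref{normal form}, its weight is congruent to $W_\rho$ with $\rho$ unitary and of Hecke type.
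To see that $\rho$ has finite moments, we show that $\cM(\rho,a)\subseteq\Phi\cM$ when $a$ exceeds all eigenvalues of the matrices $R$ at the walls of $C$.
Let $u\in\cM(\rho,a)$.
Since $\cM$ is reflexive, it suffices to check that $\Phi^{-1}u$ has no pole along any wall.
For good $y$, equation \eqref{local Phi} gives
\begin{equation}\label{comparison}
\Phi^{-1}u=G^{-1}s^{-R}e^{sZ_s}s^{R_T}f,
\end{equation}
with $f$ holomorphic.
By \eqref{separation} and \eqref{local monodromy}, $R$ is a function of the commuting matrices $K$ and $\rho(T)$.
So by \eqref{K commutes} and \eqref{ET invariant}, both $R$ and $Z_s$ preserve $E_T$ and $E_T^\perp$.

On $E_T$, the matrix $s^{-R}e^{sZ_s}s^{R_T}$ is bounded by our choice of $a$.
If $r\geq3/2$ is an eigenvalue of $R$, then $1-r$ is not, so $E(r)$ is a full eigenspace of $K$.
It is therefore invariant under $\rho(\cP)$.
As $\rho(T)$ is scalar on it, it lies in $E_T$.
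Hence on $E_T^\perp$ the spectrum of $R$ lies in $(-\frac12,\frac32)$, so that $R=R_T$ there and $s^{-R}e^{sZ_s}s^{R_T}=o(s^{-2})$.
Thus \eqref{comparison} is even, meromorphic, and $o(s^{-2})$, and so it has no pole.
This proves Theorem \ref{classification theorem}.\qed

\section{Solving the Hecke condition}
\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{hecke theorem}]
Let $\rho$ be irreducible, unitary, and of Hecke type.
Let $E_0$ be an isotypic component for $\cP$, and let $\Gamma\subseteq\cW$ be its stabilizer.
By Clifford theory, $\Gamma$ has finite index and $\rho$ is induced from the representation $\rho_0$ of $\cB_\Gamma$ on $E_0$.
Write $E_0=E'\otimes E''$, where $\cP$ acts trivially on $E'$ and irreducibly on $E''$.

The matrix $c_H=\rho(T)-\rho(T)^{-1}$ is skew-Hermitian, preserves $E_0$, and depends only on the mirror $H$ of $T$.
Its square $\rho(T^2)+\rho(T^{-2})-2$ is central in the algebra generated by $\rho(\cP)$.
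On $E_0$ this square is therefore a scalar $-4\sin^2\pi k_H$, with $0\leq k_H\leq1/2$, and the function $k$ is $\Gamma$-invariant.
We have
$$\rho(T)c_H=\rho(T^2)-1.$$
If $k_H=0$, this shows that $T^2$ acts trivially on $E_0$.
If $k_H\neq0$, it shows that $\rho(T)$ preserves $E_0$, so that $\sigma_H\in\Gamma$.

Let $\cW'$ be generated by the $\sigma_H$ with $k_H\neq0$.
It is normal in $\Gamma$, and its mirrors are exactly those with $k_H\neq0$.
Being normalized by a lattice of translations, it is an affine Weyl group, possibly of smaller rank.
The loops around the other mirrors act trivially on $E_0$, so $\cB_{\cW'}$ acts through the braid group of $\cW'$.

For $k_H\neq0$, we factor $\rho_0(T)=\tau_T\otimes\psi_T$, where
$$\tau_T\otimes1=\frac{c_H}{2i\sin\pi k_H},\qquad1\otimes\psi_T=\frac{\rho_0(T^2)-1}{2i\sin\pi k_H}.$$
Then $\tau_T$ is a unitary involution, $\psi_T$ is unitary, and $\psi_T-\psi_T^{-1}=2i\sin\pi k_H$.
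Each braid relation for $\cW'$ can be written $bTb^{-1}=T'$, where $T,T'$ are generators and $b$ is a word in the generators.
By the formulas above, conjugation by $\rho_0(b)$ takes $\tau_T\otimes1$ to $\tau_{T'}\otimes1$, and $1\otimes\psi_T$ to $1\otimes\psi_{T'}$.
Hence the $\tau_T$ and the $\psi_T$ satisfy the braid relations separately.
They define the required representations $\tau$ and $\psi$.

Conversely, let $\rho$ be induced from such a representation $\rho_0$ on $E_0$.
On $E_0$, the operator $\rho(T)-\rho(T)^{-1}$ equals $2i\sin(\pi k_H)\,\tau(\sigma_H)\otimes1$ if $H$ is a mirror of $\cW'$, and it is zero otherwise.
In both cases it commutes with $\cP$.
By conjugation the same holds on every translate of $E_0$, which gives \eqref{hecke condition}.
\end{proof}

\subsection{Bounded weights}
The following lemma adapts the bases of Steinberg \cite{steinberg} and of Garsia and Stanton \cite{garsia} to cosets of the weight lattice.

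\begin{lem}\label{free lemma}
Let $\eta$ be strictly dominant and $\tau$ unitary.
Then $\cM_\tau$ has a basis $u_1,\dots,u_N$ such that $\deg\sum_af_au_a=\max_a(\deg f_a+\deg u_a)$.
\end{lem}
\begin{proof}
Let $\mathcal N$ be the module of finite exponential sums which are equivariant under the translations in $\cW$.
It is a direct sum of modules $e^\lambda\bbc[X]$ with $\lambda\in\fa$, and $\cM_\tau=\mathcal N^{\cW_0}$.
Filter $\mathcal N$ by $\|\mu\|=\max_{w\in\cW_0}\langle w\mu,\eta\rangle$.
On $\cM_\tau$ this is the filtration by degree.
We have $\|\mu+\nu\|=\|\mu\|+\|\nu\|$ exactly when $\mu$ and $\nu$ lie in a common closed Weyl chamber.
In that case, the chambers containing $\mu+\nu$ are those containing both $\mu$ and $\nu$.

Let $w(\mu)$ be the shortest element of $\cW_0$ whose chamber contains $\mu$.
In $\gr\mathcal N$, the product $x_je^\mu$ is then $e^{\mu+w(\mu)\varpi_j}$ plus terms $e^{\mu'}$ with $w(\mu')$ longer than $w(\mu)$.
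The condition $w(\mu)=w$ says that the coordinates of $\mu$ in the basis $w\varpi_1,\dots,w\varpi_d$ are nonnegative, and that certain of them are positive.
This is a $\bbz$-basis of $X$, so the solutions in $\lambda+X$ form one translate of $\sum_j\bbn\,w\varpi_j$.
Hence the filtration of $\gr\mathcal N$ by the length of $w(\mu)$ has free quotients, and $\gr\mathcal N$ is a free graded $\cA$-module.
So is its direct summand $\gr\cM_\tau=(\gr\mathcal N)^{\cW_0}$.
Any lift of a homogeneous basis has the stated property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded theorem}]
Let $\chi_k$ be the character of $\cB$ given by the monodromy of $\prod_c\delta_c^{k_c/2}$, so that $\chi_k(T)=e^{i\pi k_H}$.

(b) Take $\rho=\chi_k\otimes\tau$ and $a=k-1/2$.
Then $E_T=E$ and $R_T=k_H+\frac12(1-\tau(\sigma_H))$.
Condition \eqref{wall condition} says that $\prod_c\delta_c^{-k_c/2}u$ is entire.
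Together with moderate growth, this gives
$$\cM(\rho,a)=\prod_c\delta_c^{k_c/2}\cdot\cM_\tau.$$
In particular $\cM_\tau$ has rank $\dim\tau$, and $W_\rho=w_kQ_\tau$.
All these functions are bounded on $C$, so we have a Bochner system, with operator
$$\Delta-\sum_H\frac{k_H(k_H-\tau(\sigma_H))}{s_H^2}.$$
In the basis of Lemma \ref{free lemma} it is a matrix Bochner pair.

(a) If $W$ is bounded, then $h=O(s)$ at each wall, so $R\geq1/2$.
Thus $R=\frac12+(K+\frac14)^{1/2}$.
By \eqref{local monodromy} and \eqref{K commutes}, the generators $\rho(T)$ commute with $\rho(\cP)$.
On an irreducible summand of $\rho$, each $\rho(T^2)$ is therefore a scalar $e^{2\pi ik_H}$.
Here $k_H\in[\frac12,\frac32)$ depends only on the orbit of $H$.
The summand is then $\chi_k\otimes\tau$, with $\tau$ an irreducible unitary representation of $\cW$, and its weight is $w_kQ_\tau$.

(c) An irreducible unitary $\tau$ is determined by a vector $\lambda\in\fa$ and an irreducible representation $\tau_0$ of
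$$\cW_\lambda=\{w\in\cW_0:w\lambda-\lambda\in X\}.$$
It is induced from the group generated by $\cW_\lambda$ and the translations, where the latter act by $e^\lambda$.
Hence $\dim\tau\leq|\cW_0|$.
An element of $\cM_\tau$ is determined by its component $e^\lambda f$ in $\tau_0$.
Here $f$ has entries in $\bbc[X]$ and satisfies
$$f(w\theta)=e^{\lambda-w^{-1}\lambda}\tau_0(w)f(\theta),\qquad w\in\cW_\lambda.$$
The pointwise inner product of two elements is $\sum_{w\in\cW_0/\cW_\lambda}(f,f')(w^{-1}\theta)$.
So $Q_\tau$ depends only on $\cW_\lambda$, on $\tau_0$, and on the lattice vectors $\lambda-w^{-1}\lambda$.
We may take $\lambda$ in a bounded fundamental domain for $X$, and this leaves finitely many possibilities.
\end{proof}

\begin{remk}\label{curvature remark}
Curvature occurs already for $2\times2$ weights of type $A_2$.
Let $\tau$ be the reflection representation of $\cW_0$.
The real traceless symmetric $2\times2$ matrices form another copy of it, so there is an equivariant isomorphism $Z$ from $\fa$ onto $i$ times this space.
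The operator $\sum_j(\partial_{\theta_j}+Z_j)^2$ preserves $\cM_\tau$, is symmetric, and does not raise the degree.
It therefore gives a matrix Bochner pair with $[Z_1,Z_2]\neq0$.
\end{remk}

\begin{remk}\label{signature remark}
In type $A_3$ the polynomial $\delta$ is irreducible.
Let $\tau$ be the reflection representation, let $w\in\cW_0$ be a product of two distinct commuting reflections, and choose a generic $\theta\in\fa_\bbc$ with $\bar\theta=w\theta$.
Then $x(\theta)$ is a real point, at which
$$Q_\tau=\Phi_\tau(\bar\theta)^*\Phi_\tau(\theta)=\Phi_\tau(\theta)^*\tau(w)\Phi_\tau(\theta)$$
is indefinite.
The same formula for the sign representation shows that $\delta>0$ there.
An identity $Q_\tau=B^*\diag(\delta^{m_1},\delta^{m_2},\delta^{m_3})B$ with $B$ rational would force the $m_j$ to be integers.
It would then hold at all generic real points, which is impossible.
Thus the reduction to scalar classical weights found in \cite{casperyakimov} has no general analog in higher rank, and the matrix blocks in Theorem \ref{bounded theorem} are necessary.
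\end{remk}

\end{document}
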